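\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Local rings of bounded module type]{An elementary proof that local
rings of bounded module type are almost maximal valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couchot proved V\'amos' conjecture that a commutative local ring of
bounded module type is an almost maximal valuation ring. We give a short
proof from the definitions. One explicit construction produces
indecomposable modules with any prescribed number of generators over
every valuation ring that is not almost maximal.
\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative with identity. A ring has \emph{bounded module
type} if, for some $n$, every finitely generated module is a direct sum
of modules generated by at most $n$ elements. A \emph{valuation ring} is
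a ring whose ideals are totally ordered; zero divisors are allowed. It is
\emph{almost maximal} if every totally ordered family of cosets
$u_\lambda+I_\lambda$ of ideals with $\bigcap I_\lambda\neq0$ has nonempty
intersection. V\'amos conjectured the following in 1984.

\begin{theorem}[Couchot \cite{C05}]\label{T:main}
Every local ring of bounded module type is an almost maximal valuation
ring.
\end{theorem}

\subsection*{Previous work}
Warfield \cite{War} showed that such a ring is a valuation ring. Gill
\cite{Gil} and Lafon \cite{Laf} showed that a valuation ring is almost
maximal if and only if all its finitely generated modules are direct sums
of cyclic modules. Theorem~\ref{T:main} was proved for strongly discrete
valuation domains by Zanardo \cite{Zan}, for valuation domains containing
$\mathbb Q$ by V\'amos \cite{Vam}, and for rings with finitely generated
maximal ideal by Couchot \cite{C96}.

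The only complete proof known to us is Couchot's. After Warfield's
theorem it has two parts. The first \cite{C01} adapts a construction from
\cite{Zan,C96} to treat nonarchimedean ideals, and then reduces the
problem to rings whose only nonzero prime ideal is the maximal ideal. The
second \cite{C05} treats these rings by building a pure composition
series of an indecomposable injective module. It rests on the theory of
fp-injective modules over valuation rings \cite{C03} and on the
Klatt--Levy theorem on self-injective valuation rings \cite{KL}.

\subsection*{What is new}
Our contribution is the proof. We replace both parts by one construction
and one matrix computation, which give the following statement directly.

\begin{theorem}\label{T:all}
Let $R$ be a local ring that is not an almost maximal valuation ring. For
every $m\ge1$ there is an indecomposable $R$-module whose minimal number
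of generators is $m$.
\end{theorem}

Theorem~\ref{T:main} follows by taking $m$ larger than the bound. The
proof uses no injective modules, purity or maximal immediate extensions,
and it does not separate the archimedean case from the others. It assumes
only Nakayama's lemma and linear algebra. None of the results quoted
above is used; in particular we include a proof of Warfield's step.

Some ideas come from earlier work. Two-generated modules attached to a
missing limit are classical; see Salce and Zanardo \cite{SZ}. Weighting
one missing limit by powers of a nonunit, and factoring out an ideal $aP$
with $P$ the maximal ideal, both occur in Couchot's version \cite{C01} of
Zanardo's construction. The new ingredients are the normalization in
Lemma~\ref{L:nest}(b) and the module of Section~\ref{S:module}.

\section{A criterion, and Warfield's step}

Throughout, $R$ is a local ring with maximal ideal $P$ and residue field
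$k$. If $\varphi$ is an endomorphism of a free module $F$, then
$\bar\varphi$ is the induced endomorphism of $F/PF$.

\begin{lemma}\label{L:crit}
Let $F$ be free of rank $m\ge1$ and let $K\subseteq PF$ be a submodule.
Suppose that $\bar\varphi$ is a scalar plus a nilpotent for every
endomorphism $\varphi$ of $F$ with $\varphi(K)\subseteq K$. Then $M=F/K$
is indecomposable, and its minimal number of generators is $m$.
\end{lemma}

\begin{proof}
We have $M/PM=F/PF\cong k^m$. If $M=M'\oplus M''$, lift the projection
onto $M'$ to an endomorphism $\varphi$ of $F$. Then $\bar\varphi$ is an
idempotent with only one eigenvalue, so it is $0$ or $1$. By Nakayama's
lemma, $M'=0$ or $M''=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all} when $R$ is not a valuation
ring]
This is essentially Warfield's argument. Choose $a,b\in P$, neither
dividing the other. Then $ra+sb=0$ implies $r,s\in P$. Let $N$ be the
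nilpotent Jordan block acting on $F=R^m$, and put
$K=\{az+bNz\mid z\in F\}$. If $\varphi(K)\subseteq K$, then for each $z$
there is $z'$ with
\[
a\varphi z+b\varphi Nz=az'+bNz'.
\]
Hence $\varphi z\equiv z'$ and $\varphi Nz\equiv Nz'$ modulo $PF$. So
$\bar\varphi$ commutes with the Jordan block $\bar N$ and is therefore a
polynomial in $\bar N$. Lemma~\ref{L:crit} applies.
\end{proof}

From now on $R$ is a valuation ring that is not almost maximal. For an
ideal $J$ and $r,s\in R$ we have two elementary rules.
\begin{itemize}
\item \emph{Comparison}: if $r\notin J$, then $J\subseteq rP$.
\item \emph{Cancellation}: if $sr\in sJ$ and $sJ\ne0$, then $r\in J$.
\end{itemize}
The first holds because principal ideals are comparable. For the second,
$r\notin J$ would give $sr\in sJ\subseteq srP$, hence $sr=0$ and $sJ=0$.

\section{Choosing the cosets}

A \emph{nest} is a family of cosets $u_\lambda+I_\lambda$ of ideals,
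indexed by a totally ordered set, such that
\[
I_\mu\subseteq I_\lambda\quad\text{and}\quad
u_\mu\equiv u_\lambda \pmod{I_\lambda}\qquad\text{for }\mu\ge\lambda .
\]
We always write $I=\bigcap I_\lambda$. If a nest has empty intersection,
there is no smallest ideal among the $I_\lambda$.

\begin{lemma}\label{L:nest}
For every $n\ge1$ there are $\pi\in P$ and a nest such that
\begin{enumerate}
\item[(a)] $\pi^{2n}I\neq0$;
\item[(b)] there are no $b\in R$ and $q\in P$ with
$u_\lambda\equiv b+qu_\lambda^2\pmod{I_\lambda}$ for all $\lambda$.
\end{enumerate}
\end{lemma}

The case $q=0$ of (b) says that the nest has empty intersection.

\begin{proof}
Start from a nest with empty intersection and $I\ne0$. The $I_\lambda$
have no smallest member, so $R/I$ has infinite length. Each
$P^i/P^{i+1}$ has length at most $1$, its subspaces being totally
ordered. Hence $P^{2n}\not\subseteq I$. A product of $2n$ elements is
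divisible by the $2n$-th power of one of them, so there is $\pi\in P$
with $t=\pi^{2n}\notin I$.

By comparison, $I_{\lambda_0}\subseteq tR$ for some $\lambda_0$. Discard
the indices below $\lambda_0$ and translate the nest by
$-u_{\lambda_0}$. All the cosets now lie in $tR$. Their preimages under
multiplication by $t$ form a nest with empty intersection, whose ideals
$(I_\lambda:t)$ intersect in $(I:t)$. Since $t(I:t)=I\neq0$, this nest
satisfies (a). We rename it $(u_\lambda+I_\lambda)$.

Let $\bar R$ be the image of $R$ in the ring $\prod_\lambda R/I_\lambda$,
and consider the element $u=(u_\lambda)$ of this ring. Then
$u\notin\bar R$. If (b) holds we are done, so suppose $u=b+qu^2$ with
$b\in R$ and $q\in P$. Put $v=qu$, so that $v^2=v-qb$. We claim that the
nest $(qu_\lambda+I_\lambda)$ satisfies (b). It has the same ideals, so
it still satisfies (a).

If the claim fails, then $v=b'+q'v^2=b'+q'(v-qb)$ with $b'\in R$ and
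$q'\in P$. As $1-q'$ is a unit, $v$ is the image of some $r\in R$. We
have $r\in P$, because $r\equiv qu_\lambda$ modulo a proper ideal
$I_\lambda$. Now $u=b+vu=b+ru$, so $u=(1-r)^{-1}b\in\bar R$, a
contradiction.
\end{proof}

\section{The module}\label{S:module}

We prove Theorem~\ref{T:all} for $m=2n$, which already gives
Theorem~\ref{T:main}. Odd $m$ is treated at the end.

Take $\pi$ and a nest as in Lemma~\ref{L:nest}, and choose
$0\neq a\in\pi^{2n}I$. It suffices to construct the module over $R/aP$.
Since $a\notin aP$ and $aP\subseteq I$, passing to this ring preserves
(a) and (b). So we may assume that
\[
0\neq a\in\pi^{2n}I,\qquad aP=0 .
\]
Note that $I\subseteq P$. In every cancellation below, the ideal $sJ$
contains $a$ and is therefore nonzero.

Let $F$ be free on $x_1,\dots,x_n,y_1,\dots,y_n$, and let $e_1,\dots,e_n$
be the standard basis of $R^n$. For each index $\nu$ of the nest, define
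a linear map $L_\nu\colon F\to R^n$ by
\[
L_\nu(x_i)=\pi^{n-i}e_i,\qquad L_\nu(y_i)=\pi^{n+i}u_\nu e_i .
\]
Our module is $M=F/K$, where $K$ is the submodule
\[
K=\{\xi\in F\mid L_\nu(\xi)\in R(a,\dots,a)
\text{ for all sufficiently large }\nu\}.
\]

As motivation, think of $u$ as the missing limit of the $u_\nu$. Then $M$
is the direct sum of the modules $R\pi^{n-i}+R\pi^{n+i}u$, modulo the
single element $(a,\dots,a)$. The two exponents move in opposite
directions as $i$ varies, and this will make endomorphisms triangular
modulo $P$. The relation $(a,\dots,a)$ will make their diagonal entries
equal. We now check the hypotheses of Lemma~\ref{L:crit}.

\subsection*{Step 1: $K\subseteq PF$}
Let $\sum_i(r_ix_i+s_iy_i)\in K$ and fix $i$. For large $\nu$,
\[
\pi^{n-i}r_i+\pi^{n+i}s_iu_\nu\in Ra\subseteq\pi^{n+i}I,
\]
so $r_i+\pi^{2i}s_iu_\nu\in\pi^{2i}I$ by cancellation. Hence
$r_i=\pi^{2i}r\in P$ for some $r\in R$. Cancelling again gives
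$r+s_iu_\nu\in I$ for large $\nu$. If $s_i$ were a unit, $-r/s_i$ would
lie in every coset of the nest. So $s_i\in P$.

\subsection*{Step 2: the key congruence}
Let $\varphi$ be an endomorphism of $F$ with $\varphi(K)\subseteq K$, and
write
\[
\varphi(x_j)=\sum_i(\alpha_{ij}x_i+\gamma_{ij}y_i),\qquad
\varphi(y_j)=\sum_i(\beta_{ij}x_i+\delta_{ij}y_i).
\]
Fix $i$ and $j$. Put $c=\pi^{n+j}$ and
\[
A=\pi^{n-i+2j}\alpha_{ij},\quad B=\pi^{n+i}\delta_{ij},\quad
C=\pi^{n+i+2j}\gamma_{ij},\quad D=\pi^{n-i}\beta_{ij}.
\]
The element $\xi_\mu=\pi^{2j}u_\mu x_j-y_j$ satisfies
$L_\nu(\xi_\mu)=c(u_\mu-u_\nu)e_j$, and the $i$-th coordinate of
$L_\nu(\varphi\xi_\mu)$ is
\[
g_{\mu\nu}=Au_\mu-Bu_\nu+Cu_\mu u_\nu-D .
\]
We claim that
\begin{equation}\label{E:key}
A-B\in cP\qquad\text{and}\qquad D\in cR .
\end{equation}

Put $d=c$ if $A-B\in cP$, and $d=A-B$ otherwise. In both cases $d$
divides $c$ and $A-B$; in the second case this follows by comparison.
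Since $c$ divides $A$ if $i\le j$ and divides $B$ if $i\ge j$, we get
$A,B\in dR$. Also $C\in cP\subseteq dP$ and $a\in cI\subseteq dI$.

Given $\lambda$, choose $\mu>\lambda$ with $I_\mu\ne I_\lambda$, and
$h\in I_\lambda\setminus I_\mu$. Then $I\subseteq I_\mu\subseteq hP$. So
$a=sdh$ for some $s\in R$, and
\[
scI_\mu\subseteq sdhP=aP=0 .
\]
Thus $L_\nu(s\xi_\mu)=0$ for all $\nu\ge\mu$. So $s\xi_\mu$ lies in $K$,
and hence so does $\varphi(s\xi_\mu)$. For large $\nu\geq\mu$ this gives
$sg_{\mu\nu}\in Ra=sdhR$. Cancelling $s$, we get
$g_{\mu\nu}\in dhR\subseteq dI_\lambda$. Since $d$ divides $A$, $B$ and
$C$, and $u_\mu\equiv u_\nu\equiv u_\lambda\pmod{I_\lambda}$, we conclude
that
\begin{equation}\label{E:quad}
(A-B)u_\lambda+Cu_\lambda^2-D\in dI_\lambda\qquad\text{for every }\lambda .
\end{equation}
In particular $D=db$ for some $b\in R$. Write $C=-dq$ with $q\in P$. If
$A-B\notin cP$, then $A-B=d$, and cancelling $d$ in \eqref{E:quad} gives
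$u_\lambda\equiv b+qu_\lambda^2\pmod{I_\lambda}$ for every $\lambda$.
This contradicts (b). So $A-B\in cP$ and $d=c$, which proves
\eqref{E:key}.

\subsection*{Step 3: triangular form}
We apply cancellation to \eqref{E:key}. From
$D\in cR\subseteq\pi^{n-i}P$ we get $\beta_{ij}\in P$. For $i=j$ we have
$A-B=c(\alpha_{jj}-\delta_{jj})$, so
$\alpha_{jj}\equiv\delta_{jj}\pmod P$. For $i\neq j$, the exponents of
$\pi$ show that one of $A$, $B$ lies in $cP$. Hence both do, and so
\begin{equation}\label{E:off}
\pi^{n-i}\alpha_{ij}\in\pi^{n-j}P,\qquad
\pi^{n+i}\delta_{ij}\in\pi^{n+j}P\qquad(i\ne j).
\end{equation}
It follows that $\alpha_{ij}\in P$ for $i>j$ and $\delta_{ij}\in P$ for
$i<j$. Therefore
\[
\bar\varphi=\begin{pmatrix}\bar\alpha&0\\ \bar\gamma&\bar\delta\end{pmatrix},
\]
where $\bar\alpha$ and $\bar\delta$ are triangular matrices with the same
diagonal.

\subsection*{Step 4: the diagonal is constant}
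Choose $z_j\in R$ with $z_j\pi^{n-j}=a$. Then $\zeta=\sum_jz_jx_j$ lies
in $K$, since $L_\nu(\zeta)=(a,\dots,a)$. The element $z_j$ annihilates
$\pi^{n-j}P$. This ideal contains $\pi^{n+i}$ for all $i$, and by
\eqref{E:off} it contains $\pi^{n-i}\alpha_{ij}$ for $i\ne j$. So the
$i$-th coordinate of $L_\nu(\varphi\zeta)$ is
\[
\sum_jz_j\bigl(\pi^{n-i}\alpha_{ij}+\pi^{n+i}\gamma_{ij}u_\nu\bigr)
=\alpha_{ii}a .
\]
Since $\varphi\zeta\in K$, we get $\alpha_{11}a=\dots=\alpha_{nn}a$. As
$a\neq0$, all the $\alpha_{ii}$ have the same residue $\kappa\in k$. By
Step 3, $\bar\varphi-\kappa$ is nilpotent.

Lemma~\ref{L:crit} now shows that $M$ is indecomposable and needs exactly
$2n$ generators. This proves Theorem~\ref{T:all} for even $m$, and with
it Theorem~\ref{T:main}. \qed

\subsection*{Odd $m$}
For $m=2n-1$, omit the generator $y_n$ from $F$ and read $s_n$,
$\gamma_{nj}$ and $\delta_{nj}$ as $0$. Step 1 is unchanged. Steps 2 and
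3 apply to all $i\le n$ and $j<n$. They give the same block form of
$\bar\varphi$, with $\bar\alpha$ and $\bar\delta$ triangular and
$\bar\delta_{jj}=\bar\alpha_{jj}$ for $j<n$. Step 4 also needs the first
part of \eqref{E:off} for $j=n$. This says that
$\pi^{n-i}\alpha_{in}\in P$ for $i<n$, which holds because $\pi\in P$.
This completes the proof of Theorem~\ref{T:all}. \qed

\end{document}
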